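\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:packing}}
\newtheorem*{thmB}{Theorem~\ref{thm:torus}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\X}{\widetilde X}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hr}{\overrightarrow{H}}
\newcommand{\Hl}{\overleftarrow{H}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Bounded packing via constant displacement]{Bounded packing and cubical flat tori via constant displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Wise and Woodhouse about cocompactly cubulated groups: abelian subgroups have bounded packing, and highest virtually abelian subgroups act cocompactly on convex products of quasilines. Both proofs apply the pigeonhole principle to one observation. If an automorphism translates a flat, then a fixed power of it moves all vertices of the cubical convex hull of the flat by the same distance.
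\end{abstract}

\maketitle

\section{Introduction}

Fix a word metric on a finitely generated group $G$. Following \cite{HrW}, a subgroup has \emph{bounded packing} if, for every $r$, there is a bound on the size of any family of its left cosets that are pairwise at distance at most $r$.

Our first purpose is a direct proof of the following result, which Wise and Woodhouse state for abelian subgroups \cite[Thm~3.7]{WW}:

\begin{thmA}
If $G$ acts properly and cocompactly on a CAT(0) cube complex $\X$, then every virtually abelian subgroup of $G$ has bounded packing.
\end{thmA}

A group has \emph{rank $p$} if it is virtually $\Z^p$. Such a subgroup of $G$ is \emph{highest} if none of its finite index subgroups lies in a subgroup of greater rank. By a \emph{quasiline} we mean a CAT(0) cube complex quasi-isometric to $\R$. The same method gives their cubical flat torus theorem \cite[Thm~3.6]{WW}:

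\begin{thmB}
Suppose that $G$ acts properly and cocompactly on a CAT(0) cube complex $\X$, and that $A\leqslant G$ is highest of rank $p$. Then some $A$-invariant convex subcomplex of $\X$ is $A$-cocompact and is a product of $p$ quasilines.
\end{thmB}

When $p=0$, a product of $p$ quasilines is to be read as a single cube, since a finite group need not fix a vertex.

In \cite{WW}, the first theorem is deduced from the second, and the second from a dichotomy for the convex hull of a periodic flat. To prove the dichotomy, pairs of hyperplane orbits are classified as crossing, aligned or semi-crossing. The semi-crossing orbits are then partially ordered, and the order is used to build equivariant maps that push the flat away from itself.

We replace this analysis by a computation across one edge, which shows that the displacement functions of a finite index subgroup are constant on the vertices of the hull (Theorem~\ref{thm:constant}). Bounded packing follows by counting conjugates of a basis of that subgroup. This count needs no highest subgroup, no product decomposition and no cocompactness of the hull. A similar count gives Theorem~\ref{thm:torus}. From the literature we use only basic properties of hyperplanes and of CAT(0) spaces, including the classical flat torus theorem.

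Several ingredients have appeared before. The closest precedents for Theorem~\ref{thm:constant} concern a single automorphism. Beyrer and Fioravanti show that its combinatorial minimal set is convex when it acts non-transversely and stably without inversions \cite[Prop~2.7]{BF}, and the hull of an axis is compared with minimal sets in \cite[Sec~3]{FFT} and \cite[Sec~3]{Gen2}. Lemma~\ref{lem:nested} is a form of \cite[Lem~2.3]{WW}, proved by the familiar device of taking a factorial power (compare \cite{CS,BF}). The use of Helly's property for packing is taken from \cite[Sec~3]{HrW} and \cite{WW}. Splitting along the directions of hyperplanes follows \cite{WW,Woo}, and producing centralizing elements by pigeonhole is classical \cite{Rua}. Our contribution is the observation that constant displacement on the hull is all that the two theorems require.

The later cubical flat torus theorems of Woodhouse \cite{Woo} and Genevois \cite{Gen1} allow more general actions, but their invariant subspaces need not be convex. For hierarchically hyperbolic groups, Azuelos and Hagen \cite{AH} recently proved hierarchical quasiconvexity of highest abelian subgroups and of suitable centralizers, and such subgroups have bounded packing \cite[Cor~3.13]{HHP}. That theory applies to cubulations with a factor system, which not all cubulations have (see \cite[Sec~1]{AH}).

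Section~\ref{sec:hull} proves that displacement is constant, and Section~\ref{sec:packing} deduces Theorem~\ref{thm:packing}. Section~\ref{sec:highest} proves Theorem~\ref{thm:torus} and recovers the dichotomy of \cite{WW} as a corollary.

\section{The hull of a flat}\label{sec:hull}

This section proves Theorem~\ref{thm:constant}. Throughout, $\X$ is a CAT(0) cube complex of dimension $D<\infty$, and groups act by cubical automorphisms. Flats and convexity refer to the CAT(0) metric, and $\hull(S)$ is the intersection of the convex subcomplexes containing $S$. The symbol $\dist$ always denotes the edge-path metric on vertices. We use the following standard facts; see \cite{Sag} and, for (c), \cite[Lem~13.8]{HaW}.

\begin{enumerate}
\item[(a)] The complement of a hyperplane $H$ consists of two open \emph{halfspaces} $\Hl,\Hr$. Two hyperplanes \emph{cross} if they are distinct and intersect, or equivalently if each halfspace of one meets each halfspace of the other. At most $D$ hyperplanes can pairwise cross.
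\item[(b)] The closed cubes meeting $H$ form its \emph{carrier}, a convex subcomplex isometric to $H\times[0,1]$. The complement of the \emph{open carrier} $H\times(0,1)$ consists of two convex subcomplexes.
\item[(c)] For a vertex $x$ and a nonempty convex subcomplex $Y$, possibly a single vertex, $\dist(x,Y)$ is the number of hyperplanes separating $x$ from $Y$.
\end{enumerate}

\begin{thm}\label{thm:constant}
Let $A_0\cong\Z^p$ act on $\X$, stabilizing a flat $E$ and acting on it as a lattice of translations. Put
\[
Y=\hull(E)\qquad\text{and}\qquad B=\{a^{(2D)!}:a\in A_0\}.
\]
Then for each $b\in B$, the function $y\mapsto\dist(y,by)$ is constant on the vertices of $Y$.
\end{thm}

\begin{exmp}
Let $A_0$ be generated by the translation $(1,1)$ of the square tiling of $\R^2$, and let $E$ be the diagonal. Then $Y=\R^2$ is not cocompact, but the generator moves every vertex a distance $2$. A glide reflection along $E$, as in \cite[Ex~2.2]{WW}, shows why one must pass to a subgroup.
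\end{exmp}

We keep the notation of the theorem, and let $P$ be the set of hyperplanes whose open carriers meet $E$. By (b), these are exactly the hyperplanes that meet $Y$. Say that $H$ is \emph{parallel} to $E$ if its open carrier contains $E$. Say that $H$ \emph{cuts} $E$ if $H\cap E$ is an affine hyperplane of $E$ whose two sides are $\Hl\cap E$ and $\Hr\cap E$.

\begin{lem}\label{lem:types}
Each $H\in P$ cuts $E$ or is parallel to $E$. At most $D$ hyperplanes are parallel to $E$.
\end{lem}

\begin{proof}
The carrier $H\times[0,1]$ meets $E$ in a convex set, on which the second coordinate agrees with an affine function $\ell:E\to\R$. Take $e\in E$ in the open carrier. A ray of $E$ starting at $e$ can leave the carrier only where $\ell\in\{0,1\}$, and by convexity it never returns. So $H$ is parallel to $E$ if $\ell$ is constant, and otherwise $H$ cuts $E$ along $\ell^{-1}(\frac12)$. Finally, all parallel hyperplanes pass through the open cube containing a given point of $E$.
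\end{proof}

\begin{lem}\label{lem:nested}
If $H\in P$ and $b\in B$, then $b\Hr\subseteq\Hr$ or $b\Hr\supseteq\Hr$. Equality holds if $H$ is parallel to $E$, or if $b$ preserves $H\cap E$.
\end{lem}

\begin{proof}
Write $b=a^{(2D)!}$. The parallel hyperplanes have at most $2D$ halfspaces in total. These are permuted by $a$, so each is preserved by $b$.

Suppose that $H$ cuts $E$. The hyperplanes $H,aH,\ldots,a^DH$ do not pairwise cross, so $H$ does not cross $a^kH$ for some $1\leq k\leq D$. Thus some halfspace of $H$ misses some halfspace of $a^kH$. A Euclidean halfspace meets all its translates, so $\Hr$ meets $a^k\Hr$ and $\Hl$ meets $a^k\Hl$. Hence one of $\Hr,a^k\Hr$ contains the other. As $b$ is a power of $a^k$, the same holds for $\Hr,b\Hr$. If $b$ preserves $H\cap E$, then $H$ and $bH$ intersect without crossing, so they coincide and $b\Hr=\Hr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
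Since $Y$ is connected, it suffices to compare the endpoints $y,y'$ of an edge of $Y$. Let $H\in P$ be dual to this edge. Only $H$ separates $y$ from $y'$, and only $bH$ separates $by$ from $by'$. So any other hyperplane separates $y,by$ if and only if it separates $y',by'$. If $bH=H$, this also holds for $H$, and we are done.

Otherwise, by Lemma~\ref{lem:nested} we may name the halfspaces and the endpoints so that $b\Hr\subsetneq\Hr$ and $y'\in\Hr$. Then $y\notin b\Hr$, and hence $y'\notin b\Hr$. Likewise $by'\in\Hr$, and hence $by\in\Hr$. So $y,by$ are separated by $H$ but not by $bH$, while $y',by'$ are separated by $bH$ but not by $H$. Therefore $\dist(y,by)=\dist(y',by')$.
\end{proof}

\section{Bounded packing of abelian subgroups}\label{sec:packing}

Suppose that $G$ acts properly and cocompactly on $\X$. Then $\X$ is locally finite and finite dimensional. As there are finitely many orbits of vertices, for each $R$ there is $M(R)<\infty$ such that
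\begin{equation}\label{eq:proper}
\#\{g\in G:\dist(x,gx)\leq R\}\leq M(R)\quad\text{for every vertex }x.
\end{equation}

We need the classical flat torus theorem in the following form \cite[II.7.1, II.7.2, II.7.6]{BH}:

\begin{prop}\label{prop:flat}
Let $G$ act properly and cocompactly on a CAT(0) space. Every virtually abelian subgroup $A\leqslant G$ is finitely generated, and stabilizes a flat $E$ on which a finite index subgroup $A_0\cong\Z^p$ of $A$ acts as a lattice of translations.
\end{prop}

The next lemma is a well known coarse form of Helly's property. We include a proof.

\begin{lem}\label{lem:helly}
If $Y_1,\ldots,Y_m$ are nonempty convex subcomplexes of $\X$ with $\dist(Y_i,Y_j)\leq s$ for all $i,j$, then some vertex $x$ satisfies $\dist(x,Y_i)\leq Ds$ for all $i$.
\end{lem}

\begin{proof}
Choose $x$ minimizing $\sum_j\dist(x,Y_j)$, and fix $i$. Let $W$ be the set of hyperplanes separating $x$ from $Y_i$, and let $W_0\subseteq W$ consist of those dual to an edge at $x$. Any two members of $W_0$ cross, since the four intersections of their halfspaces contain $x$, two neighbors of $x$, and $Y_i$. So $|W_0|\leq D$.

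Given $H\in W$, take a shortest edge path from $x$ to a vertex on the other side of $H$, and assign $H$ to the hyperplane $H_0$ dual to its first edge. By (b) and (c), $H_0$ separates $x$ from all vertices on the other side of $H$. In particular $H_0\in W_0$.

Moving $x$ across $H_0\in W_0$ decreases $\dist(x,Y_i)$, so it increases some $\dist(x,Y_j)$. By (c), $Y_j$ lies on the same side of $H_0$ as $x$. Every hyperplane assigned to $H_0$ therefore separates $Y_i$ from $Y_j$, and there are at most $s$ of these. Hence $\dist(x,Y_i)=|W|\leq Ds$.
\end{proof}

\begin{thm}\label{thm:packing}
If $G$ acts properly and cocompactly on a CAT(0) cube complex $\X$, then every virtually abelian subgroup of $G$ has bounded packing.
\end{thm}

\begin{proof}
Let $A$ be such a subgroup, and let $B$ and $Y$ be given by Proposition~\ref{prop:flat} and Theorem~\ref{thm:constant}. Fix a basis $b_1,\ldots,b_p$ of $B$ and a vertex $y\in Y$. Let $L$ be a Lipschitz constant for the orbit map $g\mapsto gy$. Since $[A:B]<\infty$, there is $c$ such that $A$ lies in the $c$-neighborhood of $B$.

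Let $g_1A,\ldots,g_mA$ be distinct cosets, pairwise at distance at most $r$. Then the cosets $g_iB$ are distinct and pairwise at distance at most $\rho=r+2c$. The orbit map sends $g_iB$ into $g_iY$, so Lemma~\ref{lem:helly} gives a vertex $x$ within $DL\rho$ of every $g_iY$. By Theorem~\ref{thm:constant}, $g_ib_kg_i^{-1}$ moves each vertex of $g_iY$ a distance $\dist(y,b_ky)$. Thus, for all $i$ and $k$,
\[
\dist(x,\,g_ib_kg_i^{-1}x)\ \leq\ R:=2DL\rho+\sum_{l=1}^p\dist(y,b_ly).
\]
By \eqref{eq:proper}, the tuple $(g_ib_1g_i^{-1},\ldots,g_ib_pg_i^{-1})$ takes at most $M(R)^p$ values as $i$ varies.

Suppose that $i$ and $j$ give the same tuple, so that $z=g_i^{-1}g_j$ centralizes $B$. As $g_iB$ and $g_jB$ are within $\rho$, the set $BzB=zB$ contains an element of length at most $\rho$. So $g_jB$ meets the ball of radius $\rho$ about $g_i$. If $\beta$ is the cardinality of this ball, then each tuple arises from at most $\beta$ indices. Hence $m\leq\beta M(R)^p$.
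\end{proof}

\begin{rem}
The same proof applies to a finitely generated virtually abelian subgroup of any finitely generated group that acts on a finite dimensional CAT(0) cube complex and satisfies \eqref{eq:proper}. Such an action is semisimple \cite{Bri}, so \cite[II.7.2]{BH} still provides the flat.
\end{rem}

\section{Highest subgroups are convex cocompact}\label{sec:highest}

We now apply Theorem~\ref{thm:constant} to prove the following:

\begin{thm}[Cubical flat torus theorem]\label{thm:torus}
Suppose that $G$ acts properly and cocompactly on a CAT(0) cube complex $\X$, and that $A\leqslant G$ is highest of rank $p$. Then some $A$-invariant convex subcomplex of $\X$ is $A$-cocompact and is a product of $p$ quasilines.
\end{thm}

We first describe $Y$ in the general setting of Section~\ref{sec:hull}. A compact subset of $E$ meets only finitely many hyperplanes, so $P$ consists of finitely many $B$-orbits. Let $P_0$ be the set of parallel hyperplanes, and sort the cutting hyperplanes into classes $P_1,\ldots,P_q$ according to the direction of $H\cap E$. Two hyperplanes from different classes cross in $Y$, because their open carriers share a point of $E$. So do any two members of $P_0$.

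A partition of the hyperplanes of a CAT(0) cube complex into mutually crossing classes determines a product decomposition, with one factor dual to each class \cite[Lem~2.5]{CS}. Thus
\[
Y=Q\times C,\qquad C=C_1\times\cdots\times C_q,
\]
where $Q$ is a cube dual to $P_0$, and $C_i$ is dual to $P_i$. The group $B$ preserves each class, so it acts on each factor. It acts trivially on $Q$ by Lemma~\ref{lem:nested}. Fixing a vertex of $Q$, we regard $C$ as a $B$-invariant convex subcomplex of $\X$.

\begin{lem}\label{lem:orbit}
If $H$ cuts $E$ and $b\in B$ does not preserve $H\cap E$, then every $\langle b\rangle$-orbit of vertices meets both halfspaces of $H$. Consequently $\hull(By)=C$ for every vertex $y\in C$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nested}, the halfspaces $b^n\Hr$ with $n\in\Z$ are strictly nested. Any two vertices are separated by finitely many hyperplanes, so each vertex lies in some of these halfspaces but not in all. This is the first claim. Since $B$ is a lattice, there is such an element $b$ for each cutting hyperplane. So every hyperplane of $C$ meets $\hull(By)\subseteq C$, and (c) gives equality.
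\end{proof}

\begin{lem}\label{lem:product}
If $Y$ is $B$-cocompact, then $Y$ is a product of $p$ quasilines.
\end{lem}

\begin{proof}
For $1\leq i\leq q$, choose $H\in P_i$ and let $B_i\leqslant B$ be the stabilizer of $H\cap E$. This subgroup depends only on $i$, so it acts trivially on $C_i$ by Lemma~\ref{lem:nested}. The quotient $B/B_i$ is a nontrivial group of translations of the line $E/(H\cap E)$. It is discrete, because the translates of $H\cap E$ form a locally finite family. Hence $B/B_i\cong\Z$. This group acts cocompactly on $C_i$, and freely on its vertices by Lemma~\ref{lem:orbit}. So $C_i$ is a quasiline.

Now $Y$ is quasi-isometric both to $\R^q$ and to $B\cong\Z^p$, whence $q=p$. If $p=0$ then $Y=Q$. Otherwise we absorb $Q$ into the quasiline $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Take $E$ and $A_0$ from Proposition~\ref{prop:flat}. Then $A$ stabilizes $Y=\hull(E)$. By Lemma~\ref{lem:product} and local finiteness, it suffices to show that $C$ has finitely many $B$-orbits of vertices. Let $K\geqslant B$ be the group of elements of $G$ that centralize $B$ and stabilize $C$. We show that $C$ has finitely many $K$-orbits of vertices, and then that $[K:B]<\infty$.

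Write each vertex $y\in C$ as $g_yv_y$, where $g_y\in G$ and $v_y$ lies in a fixed finite set of vertices. Let $b_1,\ldots,b_p$ be a basis of $B$. The element $g_y^{-1}b_kg_y$ moves $v_y$ a distance $\dist(y,b_ky)$, which is independent of $y$ by Theorem~\ref{thm:constant}. By \eqref{eq:proper}, the tuple
\[
(v_y,\ g_y^{-1}b_1g_y,\ \ldots,\ g_y^{-1}b_pg_y)
\]
takes finitely many values. If $y$ and $y'$ give the same tuple, then $z=g_{y'}g_y^{-1}$ centralizes $B$ and sends $y$ to $y'$. By Lemma~\ref{lem:orbit} we have $zC=z\,\hull(By)=\hull(By')=C$. So $z\in K$, which proves the first assertion.

Let $\Hr_1,\ldots,\Hr_n$ represent the $B$-orbits of halfspaces of $C$. These orbits are permuted by $K$. Let $K'\geqslant B$ be the finite index subgroup preserving each of them. If $z\in K'$ and $z\Hr_j=b\Hr_j$ with $b\in B$, then $z$ agrees with $b$ on the whole orbit $B\Hr_j$, since both centralize $B$. The action of $K'$ on halfspaces is therefore given by a homomorphism
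\[
K'\longrightarrow\prod_{j=1}^n B/\Stab_B(\Hr_j).
\]
Its kernel $F$ fixes every vertex of $C$, so $F$ is finite. Its image is finitely generated and abelian, and hence so is $K'/FB$. Each $z\in K'$ has a positive power in $B$, as otherwise $\langle B,z\rangle\cong\Z^{p+1}$ and $A$ would not be highest. So $K'/FB$ is finite, and $[K:B]<\infty$.
\end{proof}

Although we did not need it, the dichotomy of \cite[Thm~2.1]{WW} also follows. Here $\min(B)$ is the set of points that minimize the CAT(0) displacement of every element of $B$.

\begin{cor}
Let a group $A$ of rank $p$ act on a finite dimensional CAT(0) cube complex, and suppose that it acts properly and cocompactly on an invariant flat $E$. Either $\hull(E)$ is an $A$-cocompact product of $p$ quasilines, or $\min(B)\cap\hull(E)$ fails to be $B$-cocompact for some finite index subgroup $B\leqslant A$.
\end{cor}

\begin{proof}
By Bieberbach's theorem, a finite index subgroup $A_0\cong\Z^p$ acts on $E$ as a lattice of translations. Take $B$ and $Y$ as in Theorem~\ref{thm:constant}. By Lemma~\ref{lem:product} we may assume that $Y$ is not $B$-cocompact.

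Each edge of $Y$ at a vertex $y$ determines a halfspace containing $y$, and no two of these are nested. By Lemma~\ref{lem:nested} they lie in distinct $B$-orbits, so $Y$ is locally finite. Hence $Y$ contains points arbitrarily far from $E$. Join them to $E$ by shortest CAT(0) geodesics, and use $B$ to move the endpoints on $E$ into a compact set. A subsequence converges to a ray $\gamma\subseteq Y$ with $\gamma(t)$ at distance $t$ from $E$.

The CAT(0) displacement of each $b\in B$ is convex along $\gamma$. It is bounded by Theorem~\ref{thm:constant}, so it is nonincreasing. Since $\gamma(0)\in E\subseteq\min(B)$, we get $\gamma\subseteq\min(B)\cap Y$. This set therefore contains points arbitrarily far from $E$, and is not $B$-cocompact.
\end{proof}

\begin{thebibliography}{Gen19b}

\bibitem[AH26]{AH} P.~Azuelos and M.~Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.

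\bibitem[BF19]{BF} J.~Beyrer and E.~Fioravanti, \emph{Cross ratios on CAT(0) cube complexes and marked length-spectrum rigidity}, arXiv:1903.02447.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Bri99]{Bri} M.~R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999), 2143--2146.

\bibitem[CS11]{CS} P.-E. Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011), 851--891.

\bibitem[FFT16]{FFT} T.~Fern\'os, M.~Forester and J.~Tao, \emph{Effective quasimorphisms on right-angled Artin groups}, arXiv:1602.05637.

\bibitem[Gen19a]{Gen1} A.~Genevois, \emph{Median sets of isometries in CAT(0) cube complexes and some applications}, arXiv:1902.04883.

\bibitem[Gen19b]{Gen2} A.~Genevois, \emph{Rank-one isometries of CAT(0) cube complexes and their centralisers}, arXiv:1905.00735.

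\bibitem[HHP20]{HHP} T.~Haettel, N.~Hoda and H.~Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity}, arXiv:2009.14053.

\bibitem[HW08]{HaW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[HW09]{HrW} G.~C. Hruska and D.~T. Wise, \emph{Packing subgroups in relatively hyperbolic groups}, Geom. Topol. 13 (2009), 1945--1988.

\bibitem[Rua01]{Rua} K.~Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata 84 (2001), 81--99.

\bibitem[Sag95]{Sag} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) 71 (1995), 585--617.

\bibitem[Woo17]{Woo} D.~J. Woodhouse, \emph{A generalized axis theorem for cube complexes}, Algebr. Geom. Topol. 17 (2017), 2737--2751.

\bibitem[WW17]{WW} D.~T. Wise and D.~J. Woodhouse, \emph{A cubical flat torus theorem and the bounded packing property}, Israel J. Math. 217 (2017), 263--281; arXiv:1510.00365.

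\end{thebibliography}

\end{document}
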